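\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb,mathtools,bm,stmaryrd}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\seps}{\sqrt{\varepsilon}}
\newcommand{\dd}{\partial_x^i\partial_y^j}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dual}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\enorm}[1]{\interleave #1\interleave_{E}}
\newcommand{\lnorm}[1]{\interleave #1\interleave_{2}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\spc}{\mathcal{V}_N}
\newcommand{\tv}{\mathsf{v}}
\newcommand{\ts}{\mathsf{s}}
\newcommand{\tr}{\mathsf{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Solution decomposition for a singularly perturbed\\
convection-diffusion problem with variable coefficients\\
and characteristic layers}
\author{Claude}
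\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirichlet problem for $-\eps\Delta u+au_x+bu=f$ on the unit square is considered, with smooth variable coefficients. Error analyses of high-order methods for this problem assume that $u$ splits into a smooth part and three types of layer, with sharp bounds on high-order derivatives. Whether it does so has been an open question. We construct a decomposition of $u$ and prove pointwise bounds for the derivatives of every order of each component, without any corner compatibility. Under explicit conditions at the corners, the usual assumption follows for derivatives up to any given order $m$. These conditions involve only $f$ if $m\le3$, but for $m\ge4$ the assumption is false in general, even when $f$ has compact support. The decomposition has a fifth component, of width $\eps$ in both directions, which can limit the uniform maximum-norm accuracy of piecewise polynomials on Shishkin meshes to third order, whatever their degree. Finally, we give graded $N\times N$ meshes on which the local discontinuous Galerkin (LDG) method of degree $k\ge0$ has energy-norm error $O(N^{-(k+1/2)})$ and $L^2$ error $O(N^{-(k+1)})$, uniformly in $\eps$ and for arbitrary smooth data.
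\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is the boundary value problem
\begin{subequations}\label{prob}
\begin{align}
Lu:=-\eps\Delta u+a(x,y)u_x+b(x,y)u&=f(x,y) &&\text{in }\Omega=(0,1)^2,\\
u&=0 &&\text{on }\partial\Omega,
\end{align}
\end{subequations}
in which $\eps>0$ is small. The functions $a,b,f\in C^\infty(\overline\Omega)$ do not depend on $\eps$, and there are constants $\alpha,\beta$ such that
\[
a>\alpha>0,\qquad b\ge0,\qquad b-\tfrac12a_x\ge\beta>0\qquad\text{on }\overline\Omega .
\]
The solution $u\in H_0^1(\Omega)\cap H^2(\Omega)$ typically has an exponential layer at the outflow side $x=1$ and characteristic layers at the walls $y=0$ and $y=1$. This makes \eqref{prob} the standard linear model of convection-dominated flow along a wall \cite{RST}.

Layer-adapted meshes for \eqref{prob} are designed and analysed by means of a priori bounds on the derivatives of $u$. Put
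\[
E(x):=e^{-\alpha(1-x)/\eps},\qquad d(y):=\min\{y,1-y\}.
\]
We say that $u$ has a \emph{Shishkin decomposition of order $m$} if, for all small $\eps$, one can write $u=u_0+u_1+u_2+u_{12}$ in such a way that
\begin{equation}\label{shishkin}
\begin{aligned}
|\dd u_0|&\le C, & |\dd u_1|&\le C\eps^{-i}E,\\
|\dd u_2|&\le C\eps^{-j/2}e^{-\delta d/\seps},\qquad & |\dd u_{12}|&\le C\eps^{-i-j/2}E\,e^{-\delta d/\seps}
\end{aligned}
\end{equation}
on $\Omega$ for $i+j\le m$, with positive constants $C$ and $\delta$ that are independent of $\eps$.

\subsection{Solution decompositions}\label{sec:earlier}

For constant $a$ and $b$ the structure of $u$ was determined by Kellogg and Stynes \cite{KS05,KS07}. They bound derivatives of all orders, including the effect of corner singularities, and they admit general boundary data. Numerical analyses that allow for these singularities include those of Andreev \cite{Andreev} for the upwind scheme and of Franz, Kellogg and Stynes \cite{FKS} for bilinear elements.

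Much less is known for variable coefficients. Asymptotic expansions of $u$ go back to Il'in and Lelikova \cite{IL}. O'Riordan and Shishkin \cite{OS} decompose $u$ when $b\equiv0$ and the data are compatible, and bound certain low-order derivatives. Andreev and Belukhina \cite{AB} construct a decomposition and estimate its regular component in H\"older norms. Franz and Kopteva \cite{FK} bound the Green's function and its first and second derivatives in $L^1$.

Finite elements of degree $k$ need a decomposition of order $k+1$ or $k+2$, and so it is customary to postulate one. See \cite[Part III, Section 1.4]{RST}, or \cite[Assumption 2.1 and Remark 2.2]{Franz}, where the postulate is supported by the similarity between the Green's functions for constant and variable coefficients. Cheng and Stynes \cite{CS} prove optimal-order estimates for the LDG method on Shishkin meshes from a decomposition of order $k+2$, and they single out its existence as an open question \cite[Section 2.1]{CS}. \emph{We answer this question, and we then obtain LDG error estimates of the same orders with no hypothesis on the solution.}

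\subsection{Theoretical difficulties with variable coefficients}

The constant-coefficient theory uses explicit solutions of half-plane and quarter-plane problems, which are not available here. One might try instead to differentiate the equation and apply the maximum principle, but this requires the boundary values of high derivatives of $u$, and these are singular at the corners. Classical elliptic estimates are uniform only on discs of radius $O(\eps)$. They lose a factor $\eps^{-1}$ per derivative, whereas $u_2$ should lose $\eps^{-1/2}$ per $y$-derivative and nothing per $x$-derivative.

Moreover, for variable coefficients the higher compatibility conditions at a corner can involve the solution itself. This is a known feature of the theory for fixed $\eps$; cf.\ Han and Kellogg \cite{HK}. To find its consequences for uniform convergence, one must know the size of the resulting singularity as $\eps\to0$.

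\subsection{Technical innovations in the analysis}

\begin{itemize}
\item Two local energy identities give a regularity estimate on boxes of size $\ell\times\sqrt{\eps\ell}$ that is uniform in $\eps$ and in $\ell\ge\eps$, up to the wall (Lemma~\ref{lem:aniso}). It converts a bound on a characteristic layer into bounds on all its derivatives.

\item The layer itself is bounded by a family of exponential barriers, one for each $\ell$, and $\ell$ is chosen afterwards according to the point considered. This is in the spirit of Davies's method for heat kernels \cite{Davies}. One formula then covers the elliptic region near an inflow corner and the parabolic region downstream.

\item The outflow layers leave a small trace on the walls. We estimate it through a system of ordinary differential equations for their even-order normal derivatives (Lemma~\ref{lem:trace}). The same system shows when the trace is of exact order $\eps^{3/2}$.

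\item All mesh requirements of the LDG analysis are expressed through two convex monitor functions, so that no subdivision of $\Omega$ into layer regions is needed.
\end{itemize}
The device of defining solution components on extended domains is Shishkin's. Corner layers of width $\eps$ in both directions are familiar from asymptotic expansions such as that of Shih and Kellogg \cite{SK}.

\subsection{Detailed results}

For an integer $m\ge1$, \emph{condition} $(\mathrm C_m)$ means that at each of the four corners of $\Omega$ one has
\begin{equation}\label{compat}
\begin{aligned}
\dd f&=0 &&\text{for } i+j\le m-2,\\
\dd a&=0 &&\text{for } i+j\le m-3\text{ and $j$ odd},\\
\dd b&=0 &&\text{for } i+j\le m-4\text{ and $j$ odd}.
\end{aligned}
\end{equation}
Thus $(\mathrm C_1)$ always holds, and $(\mathrm C_3)$ says only that $f$ and $\nabla f$ vanish at the corners.

Theorem~\ref{thm:main}, the main result, gives a decomposition $u=u_0+u_1+u_2+u_{12}+z$ with pointwise bounds on all derivatives. It applies to arbitrary smooth data, and its bounds improve with $m$. Theorem~\ref{thm:answer} shows that $(\mathrm C_m)$ yields a Shishkin decomposition of order $m$. It also shows that for a nonzero $f\in C_0^\infty(\Omega)$ with $f\ge0$, a Shishkin decomposition of order $4$ exists if and only if $a_y$ vanishes at all four corners.

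This failure has numerical consequences. Theorem~\ref{thm:barrier} shows that even when $f$ vanishes near the corners, piecewise polynomials on a Shishkin mesh cannot in general be uniformly more accurate than $(N^{-1}\ln N)^3$ in the maximum norm, or $(N^{-1}\ln N)^4$ in the norms of \cite{CS}. Theorem~\ref{thm:ldg} removes these barriers by changing the mesh. To our knowledge it is the first uniform convergence result of order $k+1$, for every fixed degree $k$, that holds for \eqref{prob} without assumptions on $u$ or on corner compatibility.

Section~\ref{sec:local} contains the local estimates. The five components are constructed and bounded in Section~\ref{sec:components}. Section~\ref{sec:decomp} gives the decomposition theorem and examines its sharpness, and Section~\ref{sec:numerics} contains the error analysis. Some comments in Section~\ref{sec:conclusion} close the paper.

\emph{Notation.} The positive constants $C$ and $c$ may depend on the data, on fixed parameters such as $m$, $k$ and $\delta$, and on the order of the derivative being estimated. They never depend on $\eps$ or $N$. We write $D^n$ for any partial derivative of order $n$, and $n'$ for an integer that depends only on $n$ and $m$. The H\"older exponent $\kappa\in(0,1)$ is arbitrary. The norm and inner product of $L^2(G)$ are $\norm{\cdot}_G$ and $\dual{\cdot}{\cdot}_G$, with $G$ omitted if $G=\Omega$, and $\norm{\cdot}_\infty$ is the maximum norm.

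\section{Comparison principle and local estimates}\label{sec:local}

\subsection{Extension of the data and comparison principle}

Fix $m\ge1$ and any $\delta>0$. Extend $a,b,f$ to smooth functions on $[0,2]\times\mathbb R$ that have period $2$ in $y$, keeping $\min a>\alpha$. Functions on vertical strips will always have this period. Choose $\alpha_1\in(\alpha,\min a)$ and set
\[
K_0:=\frac{2(1+\delta^2+\norm{b}_\infty)}{\alpha},\qquad K:=\max\Big\{2,\frac{2K_0}{\alpha}\Big\},\qquad \gamma:=\sqrt{\alpha(\alpha_1-\alpha)} .
\]
Throughout the paper
\[
0<\eps\le\eps_0:=\min\Big\{\frac1{16},\ \frac1K,\ \frac{\gamma^2}{\delta^2},\ \frac{\alpha(\min a-\alpha_1)}{2(\delta^2+\norm{b}_\infty)}\Big\}.
\]
The extended $b$ may change sign, but $Le^{K_0x}\ge e^{K_0x}$. Hence $L$ obeys the comparison principle on each rectangle and strip used below. The Dirichlet problems posed there have unique solutions, which are continuous, lie in $H^2$, and are smooth away from corners.

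Let $\nu$ be the smallest even integer greater than $m$. Our bounds involve the weights
\[
\rho(x):=\max\{x,K\eps\},\qquad
\Theta_n(t):=\begin{cases}
1&\text{if } n<\nu\text{ or }t\ge1,\\
1+|\ln t|&\text{if } n=\nu\text{ and }t<1,\\
t^{\nu-n}&\text{if } n>\nu\text{ and }t<1,
\end{cases}
\]
and the exponent
\[
\mu:=1\ \text{ if }m=1,\qquad \mu:=\tfrac32\ \text{ if }m=2,\qquad \mu:=m-\tfrac32\ \text{ if }m\ge3 .
\]
Note that $m/2\le\mu\le m$ and $\mu-\frac12\le\max\{1,m-2\}$. Finally, $r$ is the distance from $(x,y)$ to the nearest corner of $\Omega$, and $r_0$ is the distance to the nearer of the inflow corners $(0,0)$ and $(0,1)$.

If both variables are stretched by the factor $\eps^{-1}$, and possibly reflected, then $\eps L$ takes the form
\[
\mathcal L=-\Delta+A\partial_X+B,
\]
where $A$, $B$ and all their derivatives are bounded independently of $\eps$. In this section, constants depend on $A$ and $B$ only through such bounds. We shall often use the classical Schauder estimate \cite[Chapter 6]{GT}. Let $G$ be the intersection of a disc of radius $1/2$ about a point $P$ with a half-plane whose closure contains $P$. If $\mathcal Lw=F$ in $G$, and $w=g$ on the straight part of $\partial G$ (if there is one), then
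\begin{equation}\label{schauder}
|D^nw(P)|\le C\big(\norm{w}_{L^\infty(G)}+\norm{F}_{C^{n'}}+\norm{g}_{C^{n'}}\big).
\end{equation}

\subsection{A uniform anisotropic estimate}

Given $t_0\le0$, let $Q_R:=\{(s,t):|s|<R,\ |t|<R,\ t>t_0\}$.

\begin{lemma}\label{lem:aniso}
Let $0<\tilde\eps\le1$ and $A\ge\alpha$. Suppose that $w\in C^\infty(\overline{Q_1})$ satisfies
\[
-\tilde\eps w_{ss}-w_{tt}+Aw_s+Bw=F\quad\text{in }Q_1,
\]
and that $w(\cdot,t_0)=0$ if $t_0>-1$. Then for each $n$,
\[
|D^nw(0,0)|\le C\big(\norm{w}_{L^\infty(Q_1)}+\norm{F}_{C^{n'}(\overline{Q_1})}\big),
\]
with $C$ independent of $\tilde\eps$ and $t_0$.
\end{lemma}

\begin{proof}
Let $\frac12\le R<R'\le1$, and let $\chi\in C_0^\infty((-R',R')^2)$ equal $1$ on $(-R,R)^2$. Multiply the equation by $\chi^2w$ and by $\chi^2w_s$, and integrate by parts. There are no boundary terms, because $\chi w$ and $\chi w_s$ vanish on $\partial Q_1$. We get
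\begin{align*}
\int\chi^2(\tilde\eps w_s^2+w_t^2)
&=\int\Big[\chi^2w(F-Bw)+\tfrac12(A\chi^2)_sw^2-2\chi w(\tilde\eps\chi_sw_s+\chi_tw_t)\Big],\\
\int A\chi^2w_s^2
&=\int\Big[\chi^2w_s(F-Bw)+\chi\chi_s(w_t^2-\tilde\eps w_s^2)-2\chi\chi_tw_sw_t\Big].
\end{align*}
By Young's inequality, the first identity bounds $\tilde\eps^{1/2}w_s$ and $w_t$ in $L^2(Q_R)$ in terms of $w$ and $F$ in $L^2(Q_{R'})$. The second bounds $w_s$ in $L^2(Q_R)$ in terms of $w$, $F$, $\tilde\eps^{1/2}w_s$ and $w_t$ in $L^2(Q_{R'})$. Using an intermediate box, we obtain
\begin{equation}\label{gain}
\norm{w}_{H^1(Q_R)}\le C\big(\norm{w}_{Q_{R'}}+\norm{F}_{Q_{R'}}\big).
\end{equation}

The function $\partial_s^iw$ satisfies the same boundary condition and the same equation, with a right-hand side formed from $\partial_s^iF$ and $\partial_s^lw$, $l\le i$. Applying \eqref{gain} on shrinking boxes therefore bounds $\partial_s^iw$ and $\partial_s^iw_t$ in $L^2(Q_{1/2})$ for each $i$. The identity $w_{tt}=-\tilde\eps w_{ss}+Aw_s+Bw-F$ and induction on $j$ then bound $\partial_s^i\partial_t^jw$ in $L^2(Q_{1/2})$ for all $i$ and $j$. Finally, use the Sobolev embedding on $(-\frac12,\frac12)\times(0,\frac12)\subset Q_{1/2}$.
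\end{proof}

\subsection{Estimates at a corner}

We use the following theorem of Volkov \cite{Volkov}; see also \cite{HK}. Let $G$ be an axiparallel rectangle, and let $w\in H_0^1(G)$ satisfy $\Delta w=H\in C^{n,\kappa}(\overline G)$. Then $w\in C^{n+2,\kappa}(\overline G)$ if and only if
\[
\mathcal K_lH:=\sum_{i=0}^l(-1)^i\partial_X^{2i}\partial_Y^{2l-2i}H=0\quad\text{at each vertex, for }0\le2l\le n .
\]
In that case $\norm{w}_{C^{n+2,\kappa}}\le C\norm{H}_{C^{n,\kappa}}$, by the closed graph theorem.

Write $S_R:=(0,R)^2$ and $\varrho:=(X^2+Y^2)^{1/2}$.

\begin{lemma}\label{lem:corner}
Let $F\in C^\infty(\overline{S_2})$. Let $w\in H^1(S_2)\cap L^\infty(S_2)$ satisfy $\mathcal Lw=F$ and vanish on both axes.
\begin{itemize}
\item[(i)] If $A,B,F$ satisfy at the origin the conditions that \eqref{compat} imposes on $a,b,f$, then $w\in C^{m,\kappa}(\overline{S_1})$.
\item[(ii)] If the derivatives of $w$ of order at most $m$ are bounded near the origin, then $w\in C^{\nu-1,\kappa}(\overline{S_1})$, and for each $n$,
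\[
|D^nw|\le C\,\Theta_n(\varrho)\,\mathcal N\quad\text{for }0<\varrho<1,
\qquad\text{where }\mathcal N:=\norm{w}_{L^\infty(S_2)}+\norm{F}_{C^{n'}(\overline{S_2})} .
\]
Here $C$ does not depend on $w$ or $F$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on finitely many shrinking squares, all containing $S_{3/2}$. Odd reflection in both axes turns $w$ into a weak solution on $(-2,2)^2$ of an equation with principal part $-\Delta$ and bounded data. Interior $W^{2,p}$ estimates then give $\norm{w}_{C^{1,\kappa}}\le C\mathcal N$.

For even $p\ge2$ put
\[
\psi_p:=\operatorname{Im}\big[(X+\mathrm iY)^p\log(X+\mathrm iY)\big]-(-1)^{p/2}\tfrac\pi2Y^p .
\]
This function vanishes on both axes and lies in $C^{p-1,\kappa}$, but its derivatives of order $p$ are not all bounded. Also, $\Delta\psi_p$ is a nonzero multiple of $Y^{p-2}$. Suppose that $\norm{w}_{C^{l,\kappa}}\le C\mathcal N$ for some $l\ge1$, so that $H:=\Delta w=Aw_X+Bw-F\in C^{l-1,\kappa}$. Then on a smaller square
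\begin{equation}\label{expansion}
w=\sum_{p\le l+1}c_p\psi_p+\tilde w,\qquad \sum_p|c_p|+\norm{\tilde w}_{C^{l+1,\kappa}}\le C\mathcal N,
\end{equation}
where $c_p$ is a fixed multiple of $\mathcal K_{p/2-1}H(0,0)$. To see this, choose the $c_p$ so that $\Delta\tilde w$ satisfies Volkov's conditions at the origin. Then apply his theorem to $\chi\tilde w$, where the cut-off function $\chi$ equals $1$ on the smaller square.

\emph{Proof of (i):} We show by induction on $l=1,\dots,m$ that $w\in C^{l,\kappa}$ and that its Taylor polynomial $T_l$ of degree $l$ at the origin is odd in $Y$. The boundary conditions make $T_l$ divisible by $XY$; in particular $T_1=0$. Assume the claim for some $l<m$, and consider the Taylor polynomial of $H$ of degree $l-1\le m-2$. The function $F$ contributes nothing to it. The terms of $A$ that are odd in $Y$ have degree at least $m-2$, and they multiply $\partial_XT_l=O(\varrho)$. Those of $B$ have degree at least $m-3$, and they multiply $T_l=O(\varrho^2)$. So these terms do not contribute either, and the polynomial is odd in $Y$. Hence all $c_p$ in \eqref{expansion} vanish and $w\in C^{l+1,\kappa}$. The part of $T_{l+1}$ that is even in $Y$ is harmonic and has zero Cauchy data on $Y=0$, so it is zero. This completes the induction.

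\emph{Proof of (ii):} If $p$ is the smallest index in \eqref{expansion} with $c_p\ne0$, then some $D^pw$ is unbounded, so $p\ge\nu$. We can therefore use \eqref{expansion} successively for $l=1,\dots,\nu-1$, which gives
\[
w=c_\nu\psi_\nu+\tilde w,\qquad |c_\nu|+\norm{\tilde w}_{C^{\nu,\kappa}(\overline{S_{3/2}})}\le C\mathcal N .
\]
Since $|D^n\psi_\nu|\le C\Theta_n(\varrho)$, only $D^n\tilde w$ with $n>\nu$ remains to be estimated. Let $T$ be the Taylor polynomial of $\tilde w$ of degree $\nu$, and let $\hat w:=\tilde w-T$. Then $\hat w$ vanishes on the axes, $|\hat w|\le C\mathcal N\varrho^\nu$, and $|\mathcal L\hat w|\le C\mathcal N\varrho^{\nu-2}$. Now
\[
\mathcal L\hat w=\big[F-\mathcal LT+c_\nu\Delta\psi_\nu\big]-c_\nu\big[A\partial_X\psi_\nu+B\psi_\nu\big].
\]
For each $l$, the derivatives of order $l$ of the last term are at most $C\mathcal N\varrho^{\nu-2-l}$. It follows that the first bracket is $O(\mathcal N\varrho^{\nu-2})$, and as it is smooth, its derivatives obey the same bound. Rescale a disc of radius $\varrho/2$ and apply \eqref{schauder} to get $|D^n\hat w|\le C\mathcal N\varrho^{\nu-n}$.
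\end{proof}

\section{The solution components and their derivatives}\label{sec:components}

In this section $(\mathrm C_m)$ is assumed; recall that this is no restriction when $m=1$. The indices $i$ and $j$ range over all nonnegative integers.

\subsection{The smooth component}

\begin{lemma}[Bounds on $u_0$]\label{lem:u0}
There is a smooth function $u_0$ on $[0,2]\times\mathbb R$ such that $Lu_0=f$, $u_0(0,\cdot)=0$, $|\dd u_0|\le C$ and
\begin{equation}\label{u0:trace}
|\partial_x^iu_0(x,0)|+|\partial_x^iu_0(x,1)|\le C\rho(x)^{m-i}\quad\text{for }0\le x\le2 .
\end{equation}
\end{lemma}

\begin{proof}
Define $s_0,s_1,\dots$ by
\[
a\partial_xs_0+bs_0=f,\qquad a\partial_xs_{n+1}+bs_{n+1}=\Delta s_n,\qquad s_n(0,\cdot)=0 .
\]
Borel's lemma gives a function $s$, vanishing on $x=0$, with $\norm{s-\sum_{n<J}\eps^ns_n}_{C^l}\le C\eps^J$ for all $J$ and $l$. Then $\norm{Ls-f}_{C^l}\le C\eps^J$ for all $J$ and $l$. Let $u_0$ solve $Lu_0=f$ in the strip, with $u_0=s$ on $x=0$ and $x=2$. The barrier $e^{K_0x}$ and \eqref{schauder} give $\norm{u_0-s}_{C^l}\le C\eps^{J-l}$. As $J$ is arbitrary,
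\[
\Big\Vert u_0-\sum_{n<m}\eps^ns_n\Big\Vert_{C^l}\le C\eps^m\quad\text{for all }l .
\]
In particular all derivatives of $u_0$ are bounded, which also proves \eqref{u0:trace} for $i\ge m$.

By \eqref{compat} we have $f=O(r_0^{m-1})$. Integration from $x=0$ raises the order of vanishing at an inflow corner by one, and $\Delta$ lowers it by at most two. Hence $s_n=O(r_0^{m-n})$ for $n<m$. On the walls this gives $\eps^n|\partial_x^is_n|\le C\eps^nx^{\max\{m-n-i,0\}}\le C\rho^{m-i}$, and \eqref{u0:trace} follows.
\end{proof}

\subsection{The characteristic layers}

Let $\Omega':=(0,2)\times(0,1)$. Take $\chi\in C^\infty[0,2]$ with $\chi=1$ on $[0,\frac32]$ and $\chi(2)=0$. Define $u_2$ and $v$ by
\[
Lu_2=0\ \text{ in }\Omega',\qquad u_2=-\chi(x)u_0\ \text{ on }\partial\Omega',\qquad v:=u_0+u_2 .
\]
Then $Lv=f$, and $v$ vanishes on the sides $x=0$, $y=0$ and $y=1$ of $\Omega$.

\begin{lemma}[Bounds on $u_2$]\label{lem:u2}
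One has $u_2\in C^{m,\kappa}(\overline\Omega)$, and on $\overline\Omega$ away from the inflow corners,
\[
|\dd u_2|\le C\rho^{m-i}(\eps\rho)^{-j/2}\,\Theta_{i+j}(r_0/\eps)\,e^{-\delta d/\sqrt{\eps\rho}} .
\]
\end{lemma}

\begin{proof}
The regularity follows from Lemma~\ref{lem:corner}(i), applied to $v$ at the inflow corners. For $K\eps\le\ell\le1$ put
\[
\Phi_\ell:=\ell^me^{K_0x/\ell}\big(e^{-\delta y/\sqrt{\eps\ell}}+e^{-\delta(1-y)/\sqrt{\eps\ell}}\big).
\]
Since $\eps K_0^2/\ell\le\alpha K_0/2$, we have
\[
\ell L\Phi_\ell=\big(aK_0-\eps K_0^2/\ell-\delta^2+\ell b\big)\Phi_\ell\ge0 .
\]
On the walls, \eqref{u0:trace} gives $|u_2|\le C(x+\ell)^m\le C\Phi_\ell$, and $u_2=0$ on the other two sides of $\Omega'$. Hence $|u_2|\le C\Phi_\ell$ in $\Omega'$, with $C$ independent of $\ell$.

Fix $(\bar x,\bar y)\in\overline\Omega$. By symmetry we may assume $\bar y\le\frac12$. Choose $\ell:=\rho(\bar x)$ and set $\mathcal N:=\ell^me^{-\delta\bar y/\sqrt{\eps\ell}}$. Then $|u_2|\le C\mathcal N$ on
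\[
G:=\{(x,y)\in\overline{\Omega'}:|x-\bar x|\le2\ell,\ |y-\bar y|\le2\sqrt{\eps\ell}\,\}.
\]
If $G$ meets the wall $y=0$, then $\ell^m\le C\mathcal N$. Write $g(x):=u_2(x,0)$.

\emph{Case $\bar x\ge K\eps$.} Here $\ell=\bar x$. Substitute $x=\bar x+\ell s/2$ and $y=\bar y+\sqrt{\eps\ell/2}\,t$. Then $\frac\ell2L$ becomes the operator of Lemma~\ref{lem:aniso}, with $\tilde\eps=2\eps/\ell\le1$, $A=a$ and $B=\ell b/2$, and the wall becomes a line $t=t_0$. If $t_0\le-1$, apply that lemma to $u_2$. Otherwise apply it to $u_2-g$, noting that by \eqref{u0:trace} all $s$-derivatives of $g$ are $O(\ell^m)=O(\mathcal N)$ for $|s|\le1$. In both cases $|\partial_s^i\partial_t^ju_2(\bar x,\bar y)|\le C\mathcal N$, which is the desired bound.

\emph{Case $\bar x<K\eps$.} Now $\ell$ and $\sqrt{\eps\ell}$ are fixed multiples of $\eps$. Substitute $x=\eps X$ and $y=\eps Y$. By \eqref{u0:trace}, all $X$-derivatives of $g$ are $O(\ell^m)$ for $x\le3\ell$. If $r_0\ge\eps$, the disc of radius $\eps/2$ about $(\bar x,\bar y)$ meets at most one side of $\Omega$, and we use \eqref{schauder}. If $r_0<\eps$, we apply Lemma~\ref{lem:corner}(ii) to $u_2-g$, which vanishes on both axes. The result is $|\partial_X^i\partial_Y^ju_2(\bar x,\bar y)|\le C\Theta_{i+j}(r_0/\eps)\mathcal N$.
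\end{proof}

\subsection{The exponential layer and the outflow corner layers}

Put $\omega(y):=\sum_{n\in\mathbb Z}\operatorname{sech}\big(\delta(y-n)/\seps\big)$. Then $\seps\,|\omega'|\le\delta\omega$ and $\eps\omega''\le\delta^2\omega$. On $[0,1]$ the function $\omega$ is bounded above and below by multiples of $e^{-\delta d/\seps}$.

By Lemma~\ref{lem:u2}, $|\partial_y^ju_2(1,y)|\le C\eps^{-j/2}\omega(y)$ on $[0,1]$. At each end of this interval apply Seeley's extension operator \cite{Seeley}, which is bounded in every $C^j$ norm, in the variable $y/\seps$, and cut off at distance $\seps$. This extends $u_2(1,\cdot)$ to a smooth $2$-periodic function $g_2$ with $|g_2^{(j)}|\le C\eps^{-j/2}\omega$ on $\mathbb R$. Define $u_1$ and $u_{12}$ on the strip $(0,1)\times\mathbb R$ by
\[
Lu_1=Lu_{12}=0,\quad u_1(0,\cdot)=u_{12}(0,\cdot)=0,\quad u_1(1,\cdot)=-u_0(1,\cdot),\quad u_{12}(1,\cdot)=-g_2 .
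\]

\begin{lemma}[Bounds on $u_1$ and $u_{12}$]\label{lem:u1}
On $[0,1]\times\mathbb R$ one has
\[
|\dd u_1|\le C\eps^{-i}e^{-\alpha_1(1-x)/\eps},\qquad
|\dd u_{12}|\le C\eps^{-i-j/2}\,\omega(y)\,e^{-\alpha_1(1-x)/\eps}.
\]
\end{lemma}

\begin{proof}
Let $(w,\ell,\varpi)$ be either $(u_1,1,1)$ or $(u_{12},\seps,\omega)$, and set $\Phi:=\varpi(y)e^{-\alpha_1(1-x)/\eps}$. Then
\[
\eps L\Phi\ge\big[\alpha_1(a-\alpha_1)-\eps(\delta^2+\norm{b}_\infty)\big]\Phi\ge c\Phi,
\]
and $\Phi$ varies by a bounded factor on discs of radius $\eps$. We prove by induction on $j$ that
\begin{equation}\label{tangential}
|D^n\partial_y^jw|\le C\eps^{-n}\ell^{-j}\Phi\quad\text{for all }n .
\end{equation}
Differentiation of $Lw=0$ gives
\[
L\partial_y^jw=F_j:=-\sum_{l<j}\binom jl\big[(\partial_y^{j-l}a)\,\partial_x\partial_y^lw+(\partial_y^{j-l}b)\,\partial_y^lw\big].
\]
Here $F_0=0$, and for $j\ge1$ the inductive hypothesis yields $\eps|D^nF_j|\le C\eps^{-n}\ell^{-j}\Phi$. As $\partial_y$ is tangential to the boundary of the strip and $\eps\le\ell$, the boundary values satisfy $|\partial_y^{j+n}w|\le C\eps^{-n}\ell^{-j}\Phi$. The comparison principle gives \eqref{tangential} for $n=0$, and \eqref{schauder} then gives it for all $n$.
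\end{proof}

\subsection{The elliptic corner layers}

Set $h:=u_1+u_{12}$ and $z:=u-v-h$. Then
\begin{equation}\label{z:problem}
Lz=0\ \text{ in }\Omega,\qquad z=0\ \text{ for }x\in\{0,1\},\qquad z=-h\ \text{ for }y\in\{0,1\}.
\end{equation}
The essential point is that $h$ is small on the walls. We treat $y=0$; the wall $y=1$ is symmetric. Let $X:=(1-x)/\eps$ and $Y:=y/\eps$. For any function $w$ write
\[
w^{[j]}(X):=\partial_Y^jw\big|_{Y=0}=\eps^j\partial_y^jw(1-\eps X,0),
\]
and define $\mathcal Ag:=-g''-a^{[0]}g'+\eps b^{[0]}g$. If $Lw=F$, then
\begin{equation}\label{chain}
\mathcal Aw^{[j]}=w^{[j+2]}+\sum_{l<j}\binom jl\Big(a^{[j-l]}(w^{[l]})'-\eps b^{[j-l]}w^{[l]}\Big)+\eps F^{[j]} .
\end{equation}

\begin{lemma}[Bounds on the wall trace]\label{lem:trace}
For all even $j$ one has $|\partial_X^ih^{[j]}(X)|\le C\eps^\mu e^{-\alpha X}$ on $[0,1/\eps]$.
\end{lemma}

\begin{proof}
For each $p\ge1$, the functions $a^{[p]}$ and $\eps b^{[p]}$ and all their derivatives are $O(\eps)$. Taylor expansion at the corner $(1,0)$, together with \eqref{compat}, gives in addition
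\begin{equation}\label{odd}
\begin{aligned}
|\partial_X^ia^{[p]}|+\eps|\partial_X^ib^{[p]}|&\le C\eps^{\max\{1,m-2\}}(1+X)^m\le C\eps^{\mu-1/2}(1+X)^m &&\text{for odd }p,\\
\eps|\partial_X^if^{[p]}|&\le C\eps^m(1+X)^m\le C\eps^\mu(1+X)^m &&\text{for all }p .
\end{aligned}
\end{equation}

First consider $v$ on $0\le X\le1$. By Lemmas~\ref{lem:u0} and \ref{lem:u2}, $|\partial_X^iv^{[l]}|\le C\eps^{1/2}$ for $l\ge1$. Take $w=v$, $F=f$ and $j$ even in \eqref{chain}. If $l$ is odd then so is $j-l$. Hence by \eqref{odd} the terms with odd $l$, and also the last term, are $O(\eps^\mu)$ with all their derivatives. Since $v^{[0]}=0$, solving \eqref{chain} for $v^{[j+2]}$ shows inductively that $|\partial_X^iv^{[j]}|\le C\eps^\mu$ for all even $j$. But $h=-v$ on the side $x=1$ and $h=0$ on $x=0$, so
\begin{equation}\label{ends}
|h^{[j]}(0)|\le C\eps^\mu\quad\text{and}\quad h^{[j]}(1/\eps)=0\qquad\text{for even }j .
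\end{equation}

Next, for $s\ge0$ put $|g|_s:=\max_{i\le s}\max_{0\le X\le1/\eps}e^{\alpha X}|g^{(i)}(X)|$. If $g(1/\eps)=0$ and $s\ge1$, then
\begin{equation}\label{ode}
|g|_s\le C\big(|g(0)|+|\mathcal Ag|_{s-1}\big).
\end{equation}
Indeed, $\mathcal Ae^{-\alpha X}\ge ce^{-\alpha X}$, so the comparison principle bounds $|g|_0$. The derivatives are then bounded by using the differential equation on intervals of unit length.

Fix $s\ge1$ and set $\mathcal H_j:=|h^{[j]}|_s$. Lemma~\ref{lem:u1} gives
\begin{equation}\label{apriori}
|\partial_X^ih^{[l]}|\le C\eps^{l/2}e^{-\alpha_1X}\quad\text{for all }l,
\end{equation}
which proves the lemma for $j\ge2m$. For even $j<2m$, take $w=h$ and $F=0$ in \eqref{chain}. By \eqref{odd}, \eqref{apriori} and $\alpha_1>\alpha$, the terms with odd $l$ are $O(\eps^\mu)$ in the norm $|\cdot|_{s-1}$. Thus \eqref{ends} and \eqref{ode} give
\[
\mathcal H_j\le C\big(\eps^\mu+\mathcal H_{j+2}+\eps\mathcal H\big),\qquad\text{where }\mathcal H:=\max\{\mathcal H_0,\mathcal H_2,\dots,\mathcal H_{2m}\}.
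\]
Descending from $j=2m$, we obtain $\mathcal H\le C(\eps^\mu+\eps\mathcal H)$. Since $\mathcal H\le C$ by \eqref{apriori}, using this inequality $m$ times yields $\mathcal H\le C\eps^\mu$.
\end{proof}

\begin{lemma}[Bounds on $z$]\label{lem:z}
One has $z\in C^{m,\kappa}(\overline\Omega)$, and on $\overline\Omega$ away from the corners,
\[
|\dd z|\le C\eps^{\mu-i-j}\,\Theta_{i+j}(r/\eps)\,E\,e^{-\gamma d/\eps}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:corner}(i) gives $u\in C^{m,\kappa}(\overline\Omega)$. The functions $v$ and $h$ also lie in this space, hence so does $z$. The function $\Psi:=E(x)\big(e^{-\gamma y/\eps}+e^{-\gamma(1-y)/\eps}\big)$ satisfies
\[
\eps L\Psi=\big[\alpha(a-\alpha_1)+\eps b\big]\Psi\ge0 .
\]
By \eqref{z:problem} and Lemma~\ref{lem:trace}, $|z|\le C\eps^\mu\Psi$. Now stretch both variables by $\eps^{-1}$. On sets of bounded diameter $\Psi$ varies by a bounded factor, and by Lemma~\ref{lem:trace} all derivatives of the boundary data are $O(\eps^\mu\Psi)$. If $r\ge\eps$, use \eqref{schauder}. If $r<\eps$, subtract from $z$ its trace on the adjacent wall, regarded as a function of $x$, and use Lemma~\ref{lem:corner}(ii).
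\end{proof}

\section{Solution decomposition}\label{sec:decomp}

\subsection{The decomposition theorem}

The lemmas of Section~\ref{sec:components} together give our main result.

\begin{theorem}\label{thm:main}
Let $\delta>0$ and $0<\eps\le\eps_0$. Assume $(\mathrm C_m)$ for some $m\ge1$; for $m=1$ this is no restriction. Then the solution of \eqref{prob} can be written as
\[
u=u_0+u_1+u_2+u_{12}+z,\qquad Lu_0=f,\quad Lu_1=Lu_2=Lu_{12}=Lz=0 .
\]
Each component lies in $C^{m,\kappa}(\overline\Omega)$ and is smooth away from the corners. For all $i,j\ge0$, at every point of $\overline\Omega$ other than a corner,
\begin{subequations}\label{bounds}
\begin{align}
|\dd u_0|&\le C,\\
|\dd u_1|&\le C\eps^{-i}E,\\
|\dd u_2|&\le C\eps^{-j/2}\rho^{\,m-i-j/2}\,\Theta_{i+j}(r_0/\eps)\,e^{-\delta d/\sqrt{\eps\rho}},\label{bound:u2}\\
|\dd u_{12}|&\le C\eps^{-i-j/2}E\,e^{-\delta d/\seps},\\
|\dd z|&\le C\eps^{\mu-i-j}\,\Theta_{i+j}(r/\eps)\,E\,e^{-\gamma d/\eps}.\label{bound:z}
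\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:u0}, \ref{lem:u2}, \ref{lem:u1} and \ref{lem:z}.
\end{proof}

\begin{remark}[Nonzero boundary data]
Boundary data that are continuous, and smooth on each closed side, extend to a function $g\in C^\infty(\overline\Omega)$. Then $L(u-g)=(f-ag_x-bg)+\eps\Delta g$. By linearity, Theorem~\ref{thm:main} with $m=1$ holds for such data too.
\end{remark}

\subsection{Existence and nonexistence of Shishkin decompositions}

\begin{theorem}\label{thm:answer}
\mbox{}
\begin{itemize}
\item[(i)] If $(\mathrm C_m)$ holds, then $u\in C^{m,\kappa}(\overline\Omega)$, and $u$ has a Shishkin decomposition of order $m$ for every $\delta>0$.
\item[(ii)] Suppose that $a_y\ne0$ at some corner, that $f$ and its derivatives of order at most $2$ vanish there, and that $f\ge0$, $f\not\equiv0$. Then for every $\eps$, some fourth derivative of $u$ is unbounded near that corner. In particular $u$ has no Shishkin decomposition of order $4$.
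\end{itemize}
\end{theorem}

\begin{proof}
\emph{Proof of (i):} Let $i+j\le m$. Then $\Theta_{i+j}=1$, and since $\rho\le1$, the bound \eqref{bound:u2} implies the bound on $u_2$ in \eqref{shishkin}. Moreover $\mu\ge m/2\ge j/2$ and $\gamma/\eps\ge\delta/\seps$. So \eqref{bound:z} shows that $z$ can be absorbed into $u_{12}$.

\emph{Proof of (ii):} Suppose that the fourth derivatives are bounded. By Lemma~\ref{lem:corner}(ii), $u$ is then of class $C^4$ up to the corner. On the wall one has $\eps u_{yy}=-f$, so $u_{xyy}=0$ at the corner. Apply $\partial_y^2-\partial_x^2$ to $\eps\Delta u=au_x+bu-f$ and evaluate at the corner. As $u$ vanishes on both sides, this gives
\[
0=\eps(u_{yyyy}-u_{xxxx})=\partial_y^2(au_x)=2a_yu_{xy}.
\]
It remains to show that $u_{xy}\ne0$ there, which is a case of Serrin's corner lemma \cite{Serrin}. The strong maximum principle gives $u>0$ in $\Omega$, and by Hopf's lemma the inward normal derivative of $u$ is positive on the open sides. Let $X$ and $Y$ be the distances to the vertical and horizontal sides through the corner. For large $t$, the function $\Phi:=Y(e^{tX}-1)$ satisfies $L\Phi\le0$. For some $t'>0$ we have $u\ge t'\Phi$ on the boundary of the square $0<X,Y<\frac12$, and hence inside it. Thus $|u_{xy}|\ge tt'>0$ at the corner, a contradiction.
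\end{proof}

\begin{remark}
For $\alpha<\min a$ and $\eps\le\eps_0$, part (i) shows that $(\mathrm C_{k+2})$ implies the regularity hypothesis of \cite[Theorem 4.1]{CS}. If $k=1$, this needs only $f=|\nabla f|=0$ at the corners. The conditions on $a$ and $b$ hold for every $k$ if these functions are independent of $y$ near the corners. On the other hand, the coefficient $a=(1+x)(1+y)$ of the test problem in \cite{CS} falls under part (ii). That test does not reveal the singularity, because its $\eps$-dependent right-hand side is manufactured from a smooth solution.
\end{remark}

\subsection{The size of the elliptic corner layer}

We next show that the exponent $\mu=3/2$ is attained, even when $f$ vanishes near every corner. With $a,b,f$ evaluated on $y=0$, define
\[
T(s,x):=\int_s^x\frac1a,\qquad
\Lambda:=\int_0^1\frac{f(s,0)}{a(s,0)}\exp\Big(-\int_s^1\frac ba\Big)\frac{\mathrm ds}{\sqrt{\pi T(s,1)}} .
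\]
For example, $\Lambda>0$ if $f(\cdot,0)$ is nonnegative and not identically zero.

\begin{lemma}\label{lem:limit}
Take $m=2$, so that $f=0$ at the corners, and suppose that $a_y(1,0)\Lambda\ne0$. Every sequence $\eps\to0$ has a subsequence along which $\eps^{-3/2}z(1-\eps X,\eps Y)$ converges in $C^1_{\mathrm{loc}}([0,\infty)^2)$ to a function $Z$. None of the derivatives $\partial_Y^lZ$, $l\ge0$, vanishes identically on $(0,1)^2$.
\end{lemma}

\begin{proof}
All limits below are taken along subsequences, using the Arzel\`a--Ascoli theorem. By \eqref{bounds}, $v(x,\seps\,t)$ converges with all its derivatives, locally uniformly on $(0,1]\times[0,\infty)$, to a function $V$. Since $|v|\le C\rho$, this limit satisfies
\[
a(x,0)V_x-V_{tt}+b(x,0)V=f(x,0),\qquad V(x,0)=0,\qquad |V|\le Cx .
\]
The only such function is
\[
V(x,t)=\int_0^x\frac{f(s,0)}{a(s,0)}\exp\Big(-\int_s^x\frac ba\Big)\operatorname{erf}\Big(\frac{t}{2\sqrt{T(s,x)}}\Big)\,\mathrm ds .
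\]
Therefore $\eps^{-1/2}h^{[1]}(0)=-\seps\,v_y(1,0)\to-V_t(1,0)=-\Lambda$.

By Lemma~\ref{lem:trace} and \eqref{apriori}, the functions $\eps^{-3/2}h^{[0]}$, $\eps^{-1/2}h^{[1]}$ and $\eps^{-3/2}h^{[2]}$ converge in $C^\infty_{\mathrm{loc}}[0,\infty)$ to decaying functions $H_0$, $H_1$ and $H_2$. Also $h^{[3]}=O(\eps^{3/2})$ and $h^{[4]}=O(\eps^2)$. Put $a_0:=a(1,0)$ and $\mathcal A_0g:=-g''-a_0g'$. Passing to the limit in \eqref{chain} for $j=0,1,2$ gives
\[
\mathcal A_0H_0=H_2,\qquad \mathcal A_0H_1=0,\qquad \mathcal A_0H_2=2a_y(1,0)H_1' .
\]
Hence $H_1=-\Lambda e^{-a_0X}$ and $\mathcal A_0^2H_0=2a_0a_y(1,0)\Lambda e^{-a_0X}$, so $H_0\not\equiv0$.

Since $\nu=4$, the bound \eqref{bound:z} yields a limit $Z$ as claimed. It satisfies $\Delta Z+a_0Z_X=0$, so it is real analytic in the open quadrant. Moreover $|Z|\le Ce^{-\gamma Y}$ and $Z(X,0)=-H_0(X)$. If $\partial_Y^lZ=0$ on $(0,1)^2$, then this holds in the whole quadrant, and the decay in $Y$ forces $Z\equiv0$. This contradicts $H_0\not\equiv0$.
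\end{proof}

\section{Error analysis}\label{sec:numerics}

\subsection{The local discontinuous Galerkin (LDG) method}

We use the method of \cite{CS}. Fix $k\ge0$. Take partitions $0=x_0<\dots<x_N=1$ and $0=y_0<\dots<y_N=1$, with intervals $I_i=(x_{i-1},x_i)$ and $J_j=(y_{j-1},y_j)$. Let $\spc$ consist of the functions that on each $I_i\times J_j$ are polynomials of degree at most $k$ in each variable. Their derivatives are taken elementwise. On a mesh line, $\tv^+$ is the limit from the right or from above, $\tv^-$ is the opposite limit, and $\jump{\tv}:=\tv^+-\tv^-$. Values outside $\Omega$ count as zero.

Put $\bm w=(u,p,q):=(u,\eps u_x,\eps u_y)$. The LDG solution $\bm W=(U,P,Q)\in\spc^3$ satisfies $B(\bm W;\bm\varphi)=\dual{f}{\tv}$ for all $\bm\varphi=(\tv,\ts,\tr)\in\spc^3$, where $B:=\mathcal T_1+\mathcal T_2+\mathcal T_3+\mathcal T_4$ with
\begin{align*}
\mathcal T_1&:=\eps^{-1}\dual{P}{\ts}+\eps^{-1}\dual{Q}{\tr}+\dual{(b-a_x)U}{\tv},\\
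\mathcal T_2&:=\mathcal D_1(U;\ts)+\mathcal D_2(U;\tr),\\
\mathcal T_3&:=\dual{P}{\tv_x}+\sum_{i=0}^{N-1}\dual{P^+}{\jump{\tv}}_{x=x_i}-\dual{P^-}{\tv^-}_{x=1}\\
&\qquad+\dual{Q}{\tv_y}+\sum_{j=0}^{N-1}\dual{Q^+}{\jump{\tv}}_{y=y_j}-\dual{Q^-}{\tv^-}_{y=1},\\
\mathcal T_4&:=-\dual{aU}{\tv_x}-\sum_{i=1}^{N}\dual{aU^-}{\jump{\tv}}_{x=x_i}+\lambda_1\dual{U^-}{\tv^-}_{x=1}+\lambda_2\dual{U^-}{\tv^-}_{y=1},
\end{align*}
and
\[
\mathcal D_1(U;\ts):=\dual{U}{\ts_x}+\sum_{i=1}^{N-1}\dual{U^-}{\jump{\ts}}_{x=x_i},\qquad
\mathcal D_2(U;\tr):=\dual{U}{\tr_y}+\sum_{j=1}^{N-1}\dual{U^-}{\jump{\tr}}_{y=y_j}.
\]
The penalty parameters satisfy $\lambda_1\ge0$ and $\lambda_2\ge C_1\eps$ for a fixed $C_1>0$. Define
\begin{align*}
\lnorm{\bm\varphi}^2&:=\eps^{-1}\norm{\ts}^2+\eps^{-1}\norm{\tr}^2+\big\Vert(b-\tfrac12a_x)^{1/2}\tv\big\Vert^2,\\
\enorm{\bm\varphi}^2&:=\lnorm{\bm\varphi}^2+\frac12\sum_{i=0}^N\dual{a}{\jump{\tv}^2}_{x=x_i}+\lambda_1\norm{\tv^-}^2_{x=1}+\lambda_2\norm{\tv^-}^2_{y=1}.
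\end{align*}
Integration by parts shows that $B(\bm\varphi;\bm\varphi)=\enorm{\bm\varphi}^2$ and $B(\bm w-\bm W;\bm\varphi)=0$ for all $\bm\varphi\in\spc^3$.

\subsection{Order barriers on Shishkin meshes}

The next theorem concerns best approximation, so it applies to any method whose solution lies in $\spc^3$.

\begin{theorem}\label{thm:barrier}
There is a constant $c>0$ such that the following hold for all sufficiently small $\eps$, all tensor-product meshes and all $\bm W=(U,P,Q)\in\spc^3$.
\begin{itemize}
\item[(i)] If $f(0,0)\ne0$ and $x_1\ge\eps$, then $\norm{u-U}_\infty\ge c\eps$ and $\lnorm{\bm w-\bm W}\ge c\eps^{3/2}$.
\item[(ii)] If $f=0$ at the corners, $a_y(1,0)\Lambda\ne0$ and $y_1\ge\eps$, then $\norm{u-U}_\infty\ge c\eps^{3/2}$ and $\lnorm{\bm w-\bm W}\ge c\eps^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Distances in this proof are measured in $L^2(S_1)$, in the stretched variables.

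\emph{Proof of (i):} Put $x=\eps X$ and $y=\eps Y$, so that $p=u_X$. Let $\mathcal P$ be the closed subspace of functions that are polynomials of degree at most $k$ in $X$. It contains $U$ and $P$. Since $\mathrm dx\,\mathrm dy=\eps^2\,\mathrm dX\,\mathrm dY$, it suffices to show that $u$ and $u_X$ have distance at least $c\eps$ from $\mathcal P$. Suppose that this fails along a sequence $\eps\to0$. By Theorem~\ref{thm:main} with $m=1$, a subsequence of $\eps^{-1}u$ converges in $C^1(\overline{S_1})$, and smoothly away from the origin. Its limit $V$ satisfies $-\Delta V+a(0,0)V_X=f(0,0)$ and vanishes on both axes. As $V$ or $V_X$ lies in $\mathcal P$, the function $V$ is a polynomial in $X$ of degree at most $k+1$. Interpolation at $k+2$ positive values of $X$ shows that its coefficients are smooth for $0\le Y\le1$. Thus $V\in C^2(\overline{S_1})$, and the equation at the origin reads $0=f(0,0)$, a contradiction.

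\emph{Proof of (ii):} Put $x=1-\eps X$ and $y=\eps Y$, so that $q=u_Y$. Now let $\mathcal P$ consist of the functions that are polynomials of degree at most $\max\{k,3\}$ in $Y$. It contains $U$ and $Q$, so it suffices to show that $u$ and $u_Y$ have distance at least $c\eps^{3/2}$ from $\mathcal P$. By \eqref{bounds} with $m=2$ we have $|\partial_Y^l(u-z)|\le C\eps^2$ on $S_1$ for $l=4,5$. Hence $u-z$ and $(u-z)_Y$ lie within $C\eps^2$ of $\mathcal P$. If the claim were false, a limit $Z$ from Lemma~\ref{lem:limit} would satisfy $Z\in\mathcal P$ or $Z_Y\in\mathcal P$, which that lemma excludes.
\end{proof}

The Shishkin mesh of \cite{CS}, with parameter $\sigma$, has $x_1\ge N^{-1}$ and $y_1=4\sigma\delta^{-1}\seps\,N^{-1}\ln N$. Take $\eps=N^{-1}$ in (i), and $\seps=4\sigma\delta^{-1}N^{-1}\ln N$ in (ii). For large $N$ both choices satisfy the restrictions placed on $\eps$ in \cite{CS}. For every degree $k$ they give
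\begin{align*}
\norm{u-U}_\infty&\ge cN^{-1}, & \lnorm{\bm w-\bm W}&\ge cN^{-3/2} &&\text{in case (i)},\\
\norm{u-U}_\infty&\ge c(N^{-1}\ln N)^3, & \lnorm{\bm w-\bm W}&\ge c(N^{-1}\ln N)^4 &&\text{in case (ii)}.
\end{align*}
Case (ii) includes the coefficients $a=(1+x)(1+y)$ and $b=\frac32+y$ used in \cite{CS}, with any nonzero $f=f(x)\ge0$ in $C_0^\infty(0,1)$.

\subsection{Graded meshes and the Gauss-Radau projection error}

From now on no compatibility is assumed: we use Theorem~\ref{thm:main} with $m=1$, for which $\nu=2$ and $\mu=1$. Set $n:=k+1$ and $\vartheta:=1/(2n)$, and define
\[
\phi(t):=t^{\vartheta-1}(1+t)^{-\vartheta-1},\qquad \phi_\ell(t):=\ell^{-1}\phi(t/\ell).
\]
The function $\phi$ is decreasing and convex, with primitive $\vartheta^{-1}(t/(1+t))^\vartheta$. Hence the monitor functions
\[
M_1(x):=x^{\vartheta-1}+\phi_\eps(1-x),\qquad M_2(y):=1+\phi_{\seps}(d(y))+\phi_\eps(d(y))
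\]
are convex on $(0,1)$, and their integrals are at most $1+4/\vartheta$. We assume that, for a fixed constant $C_0$,
\begin{equation}\label{mesh}
\int_{I_i}M_1\,\mathrm dx\le C_0N^{-1}\quad\text{and}\quad\int_{J_j}M_2\,\mathrm dy\le C_0N^{-1}\qquad\text{for }i,j=1,\dots,N .
\end{equation}
Equidistribution of $M_1$ and $M_2$ produces such a mesh, and it depends only on $\eps$, $k$ and $N$. For algebraically graded layer meshes and for monitor functions in general, see \cite{Liseikin,Linss}.

\begin{lemma}\label{lem:monitor}
Write $u=v+w$, where $v=u_0+u_2$ and $w=u_1+u_{12}+z$.
\begin{itemize}
\item[(i)] If $g\in\{v,\seps\,v_x,\seps\,v_y\}$, then $|\partial_x^ng|\le CM_1^n$ and $|\partial_y^ng|\le CM_2^n$. Also $|\partial_y^nv_x|\le Cx^{-1/4}M_2^n$.
\item[(ii)] If $g\in\{w,\eps w_x,\seps\,w_y\}$, then $|g|\le CE$, $|\partial_x^ng|\le CE^{1/2}M_1^n$ and $|\partial_y^ng|\le CEM_2^n$.
\end{itemize}
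\end{lemma}

\begin{proof}
Put $\Upsilon(t):=1+t^{1/2-n}$, so that $\Theta_n+\Theta_{n+1}\le C\Upsilon$. Since $\phi(t)^n=t^{1/2-n}(1+t)^{-1/2-n}$, for each $c>0$ one has
\begin{equation}\label{dominate}
\ell^{-n}\,\Upsilon(t/\ell)\,e^{-ct/\ell}\le C\phi_\ell(t)^n\quad\text{for all }t,\ell>0 .
\end{equation}

\emph{Proof of (i):} The contribution of $u_0$ is covered by $M_1,M_2\ge1$. For $g\in\{u_2,\seps\,\partial_xu_2,\seps\,\partial_yu_2\}$, the bound \eqref{bound:u2} and $\rho\ge\max\{x,\eps\}$ give
\[
|\partial_x^ng|\le C\rho^{1/2-n}\,\Upsilon(x/\eps)\le Cx^{1/2-n}\le CM_1^n .
\]
Next let $\ell:=\sqrt{\eps\rho}\le\seps$. Then $\Upsilon(r_0/\eps)\le C\Upsilon(d/\ell)$: this is clear if $r_0\ge\eps$, while otherwise $\ell=\sqrt K\eps$ and $r_0\ge d$. So for $g\in\{u_2,\rho^{1/4}\partial_xu_2,\seps\,\partial_yu_2\}$,
\[
|\partial_y^ng|\le C\rho^{1/4}\ell^{-n}\,\Upsilon(d/\ell)e^{-\delta d/\ell}
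\le C\rho^{1/4}\ell^{-1/2}d^{1/2-n}e^{-\delta d/(2\ell)}
\le C\eps^{-1/4}d^{1/2-n}e^{-\delta d/(2\seps)} .
\]
By \eqref{dominate} the last expression is at most $C\phi_{\seps}(d)^n$. Now use $\rho^{-1/4}\le\min\{x^{-1/4},\eps^{-1/4}\}$.

\emph{Proof of (ii):} From \eqref{bounds} we get $|g|\le CE$ and
\[
|\partial_x^ng|\le C\eps^{-n}\Upsilon(r/\eps)E,\qquad
|\partial_y^ng|\le CE\big[1+\eps^{-n/2}e^{-\delta d/\seps}+\eps^{-n}\Upsilon(d/\eps)e^{-\gamma d/\eps}\big].
\]
The bracket is at most $CM_2^n$ by \eqref{dominate}. For the $x$-derivative, if $x\ge\frac12$ use $r\ge1-x$ and \eqref{dominate}. If $x<\frac12$, use $r\ge x$ and $\eps^{-n}E^{1/2}\le C$.
\end{proof}

On each mesh interval let $\pi^0$ be the $L^2$ projector onto polynomials of degree at most $k$. The Gauss-Radau projectors $\pi^-$ and $\pi^+$ map into the same space. They preserve moments of degree less than $k$, and the value at the right and left endpoint respectively. A subscript shows the variable in which a projector acts. As in \cite{CS}, set
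\[
\bm\Pi\bm w:=(\pi_x^-\pi_y^-u,\ \pi_x^+\pi_y^0p,\ \pi_x^0\pi_y^+q),\qquad
\bm\eta=(\eta_u,\eta_p,\eta_q):=\bm w-\bm\Pi\bm w .
\]

\begin{lemma}[Bounds on $\bm\eta$]\label{lem:projection}
Assume \eqref{mesh}, and let $\pi_x$ and $\pi_y$ each be any of the three projectors. Then for $g\in\{u,\eps u_x,\seps\,u_y\}$,
\begin{subequations}
\begin{align}
\norm{(I-\pi_x)g}_\infty+\norm{(I-\pi_y)g}_\infty+\norm{(I-\pi_x\pi_y)g}_\infty&\le CN^{-n}.\label{proj:a}
\intertext{Furthermore,}
|(I-\pi_y)u_x|&\le CN^{-n}\big(x^{-1/4}+\eps^{-1}E\big),\label{proj:b}\\
\eps^{1/2}\norm{(I-\pi_y)u_x}+\eps^{-1/2}\norm{\eta_p}&\le CN^{-n}.\label{proj:c}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
We use an argument that goes back to de Boor \cite{deBoor}. Suppose that $|g^{(n)}|\le M^n$ on an interval $J$, where $M>0$ is convex. Let $T$ be the Taylor polynomial of $g$ of degree $k$ at a minimum point $t_*\in\overline J$ of $M$. For $t<s<t_*$ one has $(s-t)M(s)\le\int_t^sM$, so
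\[
|g(t)-T(t)|\le\frac1{k!}\int_t^{t_*}(s-t)^kM(s)^n\,\mathrm ds\le\frac1{n!}\Big(\int_JM\Big)^n .
\]
The same bound holds for $t>t_*$. The projectors reproduce $T$ and are bounded in the maximum norm. Thus \eqref{proj:a} and \eqref{proj:b} follow from Lemma~\ref{lem:monitor} and \eqref{mesh}, as does $\seps\norm{(I-\pi_x^+)v_x}_\infty\le CN^{-n}$.

The first term in \eqref{proj:c} is bounded by integrating the square of \eqref{proj:b}. Since $\eta_p=\eps(I-\pi_y^0)u_x+\eps\pi_y^0(I-\pi_x^+)u_x$, it remains to show that $\norm{(I-\pi_x^+)g}\le C\eps^{1/2}N^{-n}$ for $g=\eps w_x$. As $\int_0^1E\le C\eps$, it is enough to prove for each fixed $y$ that
\begin{equation}\label{cell}
\norm{(I-\pi_x^+)g}_{I_i}\le CN^{-n}\big\Vert E^{1/2}\big\Vert_{I_i}.
\end{equation}
If $|I_i|\le\eps$, then $E$ varies by a bounded factor on $I_i$, and \eqref{cell} follows from the Taylor argument and Lemma~\ref{lem:monitor}(ii). If $|I_i|>\eps$, put $X_i:=(1-x_i)/\eps$. Then
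\[
C_0N^{-1}\ge\int_{X_i}^{X_i+1}\phi\ge(2+X_i)^{-2},
\]
so $X_i\ge cN^{1/2}-2$ and $E^{1/2}\le CN^{-n}$ on $I_i$. Since $E$ is increasing,
\[
\norm{(I-\pi_x^+)g}_{I_i}\le C\big(\norm{g}_{I_i}+|I_i|^{1/2}|g(x_{i-1},y)|\big)\le C\norm{E}_{I_i},
\]
and \eqref{cell} follows again.
\end{proof}

\subsection{Uniform convergence and uniform supercloseness}

Near $x=1$ we shall control a discrete function by its discrete derivative. This idea is used on Shishkin meshes in \cite{CJS,CS}; the following version holds on every tensor-product mesh.

\begin{lemma}\label{lem:hardy}
Given $\tv\in\spc$, define $G\in\spc$ by $\dual{G}{\ts}=-\mathcal D_1(\tv;\ts)$ for all $\ts\in\spc$. Then
\[
\norm{\tv(x,\cdot)}_{(0,1)}\le C\big[(1-x)^{1/2}\norm{G}+\norm{\tv^-}_{x=1}\big]\quad\text{for almost all }x .
\]
\end{lemma}

\begin{proof}
Because $\spc$ is a tensor product, the definition of $G$ can be read for each fixed $y$. Put $\hat\tv_0=\hat\tv_N=0$ and $\hat\tv_i=\tv(x_i^-)$ for $0<i<N$. For all polynomials $\ts$ of degree at most $k$,
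\[
\int_{I_i}G\ts=-\int_{I_i}\tv\ts'+\hat\tv_i\ts(x_i)-\hat\tv_{i-1}\ts(x_{i-1}).
\]
The choice $\ts=1$ gives $\hat\tv_i=-\int_{x_i}^1G$. The choice $\ts=(x-x_{i-1})\tv'$ gives
\[
\int_{I_i}(x-x_{i-1})(\tv')^2=\int_{I_i}(x-x_{i-1})G\tv'+\big(\tv(x_i^-)-\hat\tv_i\big)|I_i|\,\tv'(x_i^-).
\]
By equivalence of norms on polynomials, $\norm{\tv'}_{I_i}\le C\norm{G}_{I_i}+C|I_i|^{-1/2}|\tv(x_i^-)-\hat\tv_i|$, where the last term vanishes unless $i=N$. Hence for $x\in I_i$,
\[
|\tv(x)|\le|\tv(x_i^-)|+(x_i-x)^{1/2}\norm{\tv'}_{I_i}\le C\big[(1-x)^{1/2}\norm{G}_{(0,1)}+|\tv(1^-)|\big].
\]
Now take the $L^2$ norm in $y$.
\end{proof}

\begin{theorem}\label{thm:ldg}
Let $k\ge0$ and $0<\eps\le\eps_0$, and let the mesh satisfy \eqref{mesh}. Then, with no compatibility conditions on $a$, $b$ or $f$, the LDG solution satisfies
\[
\enorm{\bm w-\bm W}\le CN^{-(k+1/2)},\qquad
\enorm{\bm\Pi\bm w-\bm W}+\lnorm{\bm w-\bm W}\le CN^{-(k+1)} .
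\]
\end{theorem}

\begin{proof}
Set $\bm\xi=(\xi_u,\xi_p,\xi_q):=\bm W-\bm\Pi\bm w$. Then $B(\bm\xi;\bm\varphi)=B(\bm\eta;\bm\varphi)$ for all $\bm\varphi\in\spc^3$, so $\enorm{\bm\xi}^2=\sum_{l=1}^4\mathcal T_l(\bm\eta;\bm\xi)$. Lemma~\ref{lem:projection} gives $\lnorm{\bm\eta}\le CN^{-n}$, whence $|\mathcal T_1|\le CN^{-n}\enorm{\bm\xi}$.

Split $\eta_u=\zeta+\theta$, where $\zeta:=(I-\pi_y^-)u$ and $\theta:=(I-\pi_x^-)\pi_y^-u$. Both are $O(N^{-n})$ by \eqref{proj:a}. The function $\zeta$ is continuously differentiable in $x$ and vanishes at $x=0$ and $x=1$. For each $y$, the function $\theta$ is orthogonal on $I_i$ to polynomials of degree less than $k$, and $\theta(x_i^-,y)=0$. Integrating by parts, and arguing symmetrically in $y$, we get
\begin{equation}\label{commute}
\mathcal D_1(\eta_u;\ts)=-\dual{\zeta_x}{\ts},\qquad \mathcal D_2(\eta_u;\tr)=-\dual{(I-\pi_x^-)u_y}{\tr}.
\end{equation}
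As $\zeta_x=(I-\pi_y^-)u_x$, the bounds \eqref{proj:a} and \eqref{proj:c} yield $|\mathcal T_2|\le CN^{-n}\enorm{\bm\xi}$.

The definition of $\bm\Pi$ reduces $\mathcal T_3$ to $-\dual{\eta_p^-}{\xi_u^-}_{x=1}-\dual{\eta_q^-}{\xi_u^-}_{y=1}$. By \eqref{proj:a} we have $\norm{\eta_p}_\infty+\eps^{-1/2}\norm{\eta_q}_\infty\le CN^{-n}$. Since $a>\alpha$ and $\lambda_2\ge C_1\eps$, it follows that $|\mathcal T_3|\le CN^{-n}\enorm{\bm\xi}$.

In $\mathcal T_4$ the penalty terms vanish, because $\eta_u^-=0$ on $x=1$ and on $y=1$. The same splitting gives
\[
\mathcal T_4=\dual{a_x\zeta}{\xi_u}-\dual{a\theta}{(\xi_u)_x}+\dual{a\zeta_x}{\xi_u}.
\]
In the second term we may replace $a$ on $I_i\times(0,1)$ by $a-a(x_i,y)=O(|I_i|)$. An inverse inequality then bounds the first two terms by $CN^{-n}\norm{\xi_u}$. For the third, let $G$ be associated with $\xi_u$ as in Lemma~\ref{lem:hardy}. The error equation with $\bm\varphi=(0,\ts,0)$, together with \eqref{commute}, gives
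\[
\dual{G}{\ts}=\eps^{-1}\dual{\xi_p-\eta_p}{\ts}+\dual{\zeta_x}{\ts}.
\]
By \eqref{proj:c}, $\eps^{1/2}\norm{G}\le\enorm{\bm\xi}+CN^{-n}$. Lemma~\ref{lem:hardy} and \eqref{proj:b} now yield
\[
|\dual{a\zeta_x}{\xi_u}|\le CN^{-n}\big(\enorm{\bm\xi}+N^{-n}\big)
\int_0^1\big(x^{-1/4}+\eps^{-1}E\big)\,\min\Big\{1+\sqrt{\tfrac{1-x}{\eps}},\ \chi_\xi(x)\Big\}\,\mathrm dx,
\]
where $\chi_\xi(x):=\norm{\xi_u(x,\cdot)}_{(0,1)}/(\enorm{\bm\xi}+N^{-n})$ is bounded in $L^2(0,1)$. The integral is bounded independently of $\eps$: pair $x^{-1/4}\in L^2(0,1)$ with $\chi_\xi$, and pair $\eps^{-1}E$ with $1+\sqrt{(1-x)/\eps}$.

Altogether $\enorm{\bm\xi}^2\le CN^{-n}(\enorm{\bm\xi}+N^{-n})$, so $\enorm{\bm\xi}\le CN^{-n}$. Finally, the $N+1$ jump terms in $\enorm{\bm\eta}^2$ are each $O(N^{-2n})$, so $\enorm{\bm\eta}\le CN^{1/2-n}$. The remaining estimates follow from $\bm w-\bm W=\bm\eta-\bm\xi$.
\end{proof}

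\section{Concluding remarks}\label{sec:conclusion}

We have decomposed the solution of \eqref{prob} for smooth variable coefficients and bounded every derivative of every component. The four-component decomposition that is usually assumed holds to order $m$ under the local conditions \eqref{compat}. From order four onward, conditions on the convection coefficient cannot be dispensed with, however flat $f$ is at the corners. The elliptic corner layer that appears without them limits the attainable order on Shishkin meshes. On the meshes \eqref{mesh}, which resolve it, the LDG method has full order for all smooth data, with no logarithmic factors and no relation between $\eps$ and $N$.

We do not claim that each condition in \eqref{compat} is necessary, and we have not treated the discontinuous boundary data that are allowed in \cite{KS05,KS07}. Theorem~\ref{thm:ldg} is proved in the norms of \cite{CS}; in the maximum norm we have bounded only the projection error on the new meshes. The grading exponent $1/\vartheta=2k+2$ was chosen to keep the proof short, and we have not tested it numerically.

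\end{document}
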